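\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Def}{\mathrm{Def}}

\title{Log Smooth Deformation Theory \\ via Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Felten's theorem that log smooth deformations are controlled by a $k\llbracket Q\rrbracket$-linear predifferential graded Lie algebra. Inside the enveloping algebra of log vector fields, the gluings of local deformations are cut out by two quadratic equations, and local automorphisms act linearly on them. These equations are already a Maurer--Cartan equation. Neither Gerstenhaber algebras nor Thom--Whitney resolutions are needed, and the morphism does not have to be saturated.
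\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $0$. The infinitesimal deformations of a smooth $k$-variety are glued from trivial deformations of its affine opens, so they are classified by non-abelian \v Cech cocycles. The usual algebraic way to turn these cocycles into Maurer--Cartan elements of a differential graded Lie algebra (dgla) is the Thom--Whitney construction, see \cite{Hinich,FMM}.

In log geometry the local deformations are still unique, but it may be impossible to glue them. Building on work of Chan--Leung--Ma \cite{CLM}, Felten showed in \cite{Felten} that a Maurer--Cartan description survives if the equation is allowed a constant term. This paper proves his theorem by a different and more elementary method.

\subsubsection*{The Setup: Log Smooth Deformations}

Let $Q$ be a sharp toric monoid, and let $\Lambda = k\llbracket Q\rrbracket$, with maximal ideal $\m$. Let $\Art_Q$ be the category of local Artin $\Lambda$-algebras $(A,\m_A)$ with residue field $k$. We put $S_A = \Spec(Q\to A)$ and $S_0 = \Spec(Q \to k)$. All log structures are fine and live on the \'etale site.

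Fix a log smooth morphism $f_0: X_0\to S_0$. A \emph{deformation} over $A$ is a log smooth morphism $X\to S_A$ with an $S_0$-isomorphism $X\times_{S_A}S_0\cong X_0$. The isomorphism classes form the functor $LD_{X_0/S_0}:\Art_Q\to\mathbf{Set}$ of F.~Kato \cite{FKato}. Since $X$ and $X_0$ have the same ghost sheaf, $X$ is fs whenever $X_0$ is.

We use two standard facts from \cite[1.7, 3.10, 3.14(1)]{KKato} about a log smooth morphism $Y\to S_A$.
\begin{itemize}
\item[(K1)] The sheaf $\Omega^1_{Y/S_A}$ of log differentials is locally free of finite rank and commutes with base change. Its dual is the sheaf $\Theta^1_{Y/S_A}$ of log derivations.
\item[(K2)] If $Y$ is affine and $A'\to A$ is surjective, then $Y$ has a log smooth lifting to $S_{A'}$. Any two such liftings are related by an isomorphism inducing the identity on $Y$.
\end{itemize}

\subsubsection*{The Main Result: A Three-Term Pre-DGLA Controls $LD_{X_0/S_0}$}

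We keep the definitions of \cite[\S10.2]{Felten}. A \emph{$\Lambda$-linear predifferential graded Lie algebra} (pdgla) is a graded Lie algebra $L^\bullet$ over $\Lambda$ with $\m$-adically complete pieces, together with a $\Lambda$-linear derivation $d$ of degree $1$ and an element $\ell\in\m L^2$ such that $d^2=[\ell,-]$. An element $\eta\in\m_A(L^1\otimes_\Lambda A)$ is \emph{Maurer--Cartan} if
$$d\eta+\tfrac12[\eta,\eta]+\ell=0.$$
Write $d_\eta=d+[\eta,-]$ and $\exp_\theta=e^{[\theta,-]}$. Two such elements $\eta,\eta'$ are \emph{gauge equivalent} if $d_{\eta'}\circ\exp_\theta=\exp_\theta\circ\, d_\eta$ for some $\theta\in\m_A(L^0\otimes_\Lambda A)$. The equivalence classes form the set $\Def_{L^\bullet}(A)$.

\begin{thm}\label{main}
For every log smooth morphism $f_0:X_0\to S_0$, there are a $k\llbracket Q\rrbracket$-linear pdgla $L^\bullet$, concentrated in degrees $0,1,2$, and an isomorphism
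$$LD_{X_0/S_0}\cong\Def_{L^\bullet}$$
of functors on $\Art_Q$.
\end{thm}

This contains \cite[Thm.~1.1]{Felten}, where $f_0$ is assumed saturated. We also do not need $X_0$ to be separated or quasi-compact. For $Q=0$ we have $\m=0$, so $L^\bullet$ is a dgla.

\subsubsection*{The Strategy of the Proof}

The proof in \cite{Felten} replaces deformations by Gerstenhaber algebras and takes their Thom--Whitney resolutions. It shows that these are acyclic, glues them by obstruction theory, lifts a predifferential order by order, and recovers deformations by taking cohomology. The monograph \cite{Book}, on which recent work such as \cite{FZ} relies, develops the same route in greater generality. Our proof has the following three steps instead.

$\mathbf{Aut}\cong\mathbf{G}$. The automorphisms of an affine deformation are the elements $a\equiv1$ of the enveloping algebra of log vector fields which satisfy $\Delta a=a\otimes a$. That log derivations exponentiate to log automorphisms is shown by explicit series in \cite[\S2]{Felten} for saturated morphisms; see also \cite[Prop.~2.14]{GS}. We reprove it by letting both act on an ordinary graded ring, a variant of Lorenzon's algebra \cite{Lorenzon}. The argument relating primitive and group-like elements is classical, cf.~\cite{Serre}.

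$\mathbf{LD}\cong\mathbf{CD}$. A deformation is a cocycle of gluing maps. In an associative algebra the cocycle condition is quadratic, as in the twisting cochains of Toledo--Tong \cite{TT}. The condition $\Delta a=a\otimes a$ is quadratic too, and a change of local identifications acts linearly on the unknowns. This combination is the main point of the paper.

$\mathbf{CD}\cong\mathbf{Def}$. Symmetries, unknowns and equations, placed in degrees $0$, $1$ and $2$, form a dgla. This is the point of view of Nijenhuis--Richardson \cite{NR}. Moving the origin to a point which need not be a solution produces a curvature term, as in \cite{BCHR}. Our $\ell$ is the failure of arbitrarily chosen gluing maps to form a cocycle.

Non-abelian cocycles are also identified with Maurer--Cartan elements by Fiorenza--Manetti--Martinengo \cite{FMM} and, with curvature, by Baranovsky--Chan \cite{BC}. Both obtain $L_\infty$-algebras by homotopy transfer from Thom--Whitney complexes.

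\subsubsection*{An Example and Outlook}

The proof occupies Sections~\ref{auto}--\ref{mc}. Section~\ref{example} writes out $L^\bullet$ for the curve treated in \cite[\S9]{Felten}.

Our pdgla is not the one constructed in \cite{Felten}. The Appendix shows that $H^i(L^\bullet\otimes_\Lambda k)$ equals $H^i(X_0,\Theta^1_{X_0/S_0})$ for $i\le1$ and contains it for $i=2$. The Thom--Whitney model computes these groups in all degrees and is part of a Gerstenhaber algebra. The control theorem asserts neither of these properties. They matter, however, for the unobstructedness theorems of \cite{CLM,FP,Book}, whose proofs we do not claim to simplify.

\section{Infinitesimal Automorphisms}\label{auto}

Let $Y$ be a deformation over $A$ of an affine open $U\subseteq X_0$. The \'etale sites of $Y$ and $U$ agree, so we regard $Y$ as a pair of sheaves $\alpha:\M\to\cO$ on $U$. \emph{Throughout, isomorphisms of deformations are written and composed as maps of sheaves.} We write $\M$ multiplicatively, identify $\cO^*$ with its units, and denote the image of $q\in Q$ in $\M$ again by $q$.

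The log structure of $U$ is $\M/(1+\m_A\cO)$. Thus an element of the group $\Aut(Y)$ of automorphisms of the deformation is a pair of an $A$-algebra automorphism $\phi$ of $\cO$ and a monoid automorphism $\Phi$ of $\M$ with
$$\alpha\Phi=\phi\alpha,\qquad \Phi(q)=q,\qquad \phi(r)\in r+\m_A\cO,\qquad \Phi(m)\in(1+\m_A\cO)\,m.$$
An element of the $A$-linear Lie algebra $\g=\g_Y:=\Gamma(Y,\Theta^1_{Y/S_A})$ is a pair of an $A$-linear derivation $D$ of $\cO$ and a homomorphism $\delta:\M\to(\cO,+)$ with
$$D(\alpha(m))=\alpha(m)\delta(m),\qquad \delta(q)=0.$$
The bracket of $(D,\delta)$ and $(D',\delta')$ is $([D,D'],\,D\delta'-D'\delta)$.

We turn both kinds of pairs into linear operators. For $T$ affine and \'etale over $U$, put $R=\cO(T)$ and $M=\M(T)$, write $x^m$ for the monomials of the monoid ring $R[M]$, and set
$$B(T):=R[M]\,/\,(x^u-u : u\in R^*).$$
Since $M$ is integral, $R^*$ acts freely on it. Hence $B(T)$ is graded by $M/R^*$, and the piece containing $x^m$ is the free $R$-module $Rx^m$. In particular, $m\mapsto x^m$ is injective. The map $\alpha$ defines an $R$-algebra endomorphism $\sigma$ of $B(T)$ by $\sigma(x^m)=\alpha(m)$.

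Let $E$ be the algebra of $A$-linear endomorphisms of the presheaf $B$ which preserve every graded piece and commute with $\sigma$. Those with image in $\m_AB$ form a nilpotent two-sided ideal $J\subset E$.

\begin{lemma}\label{exp}
\begin{itemize}
\item[(a)] The formula $rx^m\mapsto\phi(r)x^{\Phi(m)}$ identifies $\Aut(Y)$ with the group of multiplicative maps in $1+J$ which fix $x^q$ for all $q\in Q$.
\item[(b)] The formula $rx^m\mapsto(Dr+r\delta(m))x^m$ identifies $\g$ with the Lie algebra of derivations in $E$ which kill $x^q$ for all $q \in Q$. Moreover, $\g\cap J=\m_A\g$.
\item[(c)] The exponential series in $E$ gives a bijection $\m_A\g\to\Aut(Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
The two formulas define a ring endomorphism and a derivation of $R[M]$. They send $x^u-u$ to $x^{\phi(u)}-\phi(u)$ and to $\delta(u)(x^u-u)$ respectively, so they descend to $B$. They respect composition and brackets.

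Conversely, a multiplicative $\psi\in1+J$ restricts to a map $\phi$ on $R$ and sends $x^m$ to $wx^m=x^{wm}$ for a unique $w\in1+\m_AR$; set $\Phi(m)=wm$. These maps are homomorphisms, and they are bijective because $1+J$ is a group. Likewise, a derivation in $E$ restricts to a derivation $D$ of $R$ and sends $x^m$ to $\delta(m)x^m$ for a unique $\delta(m)\in R$, and $\delta$ is a homomorphism by the Leibniz rule. Commuting with $\sigma$ means $\alpha\Phi=\phi\alpha$ in the first case and $D\alpha=\alpha\cdot\delta$ in the second. The conditions on $x^q$ mean $\Phi(q)=q$ and $\delta(q)=0$. Finally, $\g\cap J=\mathrm{Hom}(\Omega^1_{Y/S_A},\m_A\cO)$, which is $\m_A\g$ by (K1) since $Y$ is affine. This proves (a) and (b).

For (c), the map $\theta\mapsto e^\theta$ is a bijection $J\to1+J$ with inverse $\log$. If $\theta$ is a derivation, then $e^\theta$ is multiplicative by the Leibniz formula. If $e^\theta$ is multiplicative, then $e^{n\theta}(bb')=e^{n\theta}(b)\,e^{n\theta}(b')$ for all $n\in\NN$. Both sides are polynomials in $n$, and their linear terms show that $\theta$ is a derivation. Lastly, $\theta$ and $e^\theta-1$ have the same kernel, as each is a polynomial without constant term in the other.
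\end{proof}

Let $\sH=\sH_Y$ be the universal enveloping algebra of $\g$ over $A$. Let $\mu:\sH\otimes_A\sH\to\sH$ be its multiplication, and let $\Delta:\sH\to\sH\otimes_A\sH$ be the algebra homomorphism with $\Delta\theta=\theta\otimes1+1\otimes\theta$ for $\theta\in\g$. The inclusion $\g\subset E$ extends to an algebra homomorphism $\sH\to E$ sending $\m_A\sH$ into $J$. It follows that $\g$ embeds into $\sH$ and that $\g\cap\m_A\sH=\m_A\g$.

\begin{prop}\label{grouplike}
The group
$$G_Y:=\{a\in1+\m_A\sH \ |\ \Delta a=a\otimes a\}$$
equals $\{e^\theta\ |\ \theta\in\m_A\g\}$, and $\sH\to E$ induces an isomorphism $G_Y\cong\Aut(Y)$.
\end{prop}
\begin{proof}
Every $a\in1+\m_A\sH$ is $e^h$ for a unique $h\in\m_A\sH$. Taking logarithms, we see that $\Delta a=a\otimes a$ is equivalent to $\Delta h=h\otimes1+1\otimes h$. We claim that this forces $h\in\g$.

Let $\sH_{\le n}$ be the span of all products of at most $n$ elements of $\g$. Reordering $n$ factors changes their product only by an element of $\sH_{\le n-1}$, so $\mu\Delta$ acts on $\sH_{\le n}/\sH_{\le n-1}$ as multiplication by $2^n$. We have $\mu\Delta h=2h$, and $2^n-2$ is invertible for $n\ge2$. Descending induction gives $h=s+\theta$ with $s\in A$ and $\theta\in\g$. Now $\mu\Delta h=2h$ gives $s=0$, as claimed.

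Thus $a\in G_Y$ if and only if $h\in\g\cap\m_A\sH=\m_A\g$. The last assertion follows from Lemma~\ref{exp}(c).
\end{proof}

From now on we identify $\Aut(Y)$ with $G_Y\subset\sH_Y$. Suppose that $Y'$ is a deformation over $A$ of an affine open $V\subseteq U$ and that $\gamma:Y|_V\to Y'$ is an isomorphism. Then $\theta\mapsto\gamma\circ\theta|_V\circ\gamma^{-1}$ is a homomorphism $\g_Y\to\g_{Y'}$. It extends to an algebra homomorphism $\gamma_*:\sH_Y\to\sH_{Y'}$.

\begin{lemma}\label{natural}
Let $a\in G_Y$.
\begin{itemize}
\item[(a)] We have $\gamma\circ a|_V=\gamma_*(a)\circ\gamma$.
\item[(b)] We have $a_*(h)=aha^{-1}$ for $h\in\sH_Y$.
\item[(c)] Base change along $A\to A'$ replaces $\g_Y$ and $\sH_Y$ by $\g_Y\otimes_AA'$ and $\sH_Y\otimes_AA'$, and it replaces the automorphism $a$ by $a\otimes1$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $a=e^\theta$. Part (a) holds because restriction and conjugation commute with exponentials. For (b), we may assume $h\in\g$. Then $aha^{-1}=e^{[\theta,-]}(h)$ lies in $\g$ and has the same image in $E$ as $a_*(h)$. The first half of (c) follows from (K1) and the universal property of $\sH_Y$. The natural map from $B$ to its analog over $A'$ intertwines $\theta$ with $\theta\otimes1$, and hence $e^\theta$ with $e^{\theta\otimes1}$. This gives the second half.
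\end{proof}

\section{Deformations as Solutions of Quadratic Equations}\label{gluing}

Let $\V$ be a set of affine opens covering $X_0$ such that the intersection of any two members is a union of members. The set of all affine opens will always do. The letters $U,V,W$ denote members of $\V$.

Put $\Lambda_n=\Lambda/\m^{n+1}$. By (K2) and induction on $n$, we choose for every $U$ a deformation $U_{\Lambda_n}$ lifting $U_{\Lambda_{n-1}}$, and for every $V\subsetneq U$ an isomorphism $\gamma_{VU}:U_{\Lambda_n}|_V\to V_{\Lambda_n}$ lifting the previous one. Each $A\in\Art_Q$ is a $\Lambda_n$-algebra for large $n$. Base change therefore gives deformations $U_A$ and isomorphisms
$$\gamma_{VU}:U_A|_V\to V_A,$$
functorially in $A$. We write $\g_U,\sH_U,G_U$ for the objects which Section~\ref{auto} attaches to $U_A$. No cocycle condition is imposed on $\gamma$. For $W\subsetneq V\subsetneq U$, its defect is the element $c_{WVU}\in G_W$ with
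$$\gamma_{WV}\circ\gamma_{VU}=c_{WVU}\circ\gamma_{WU}.$$
Here and below we omit restrictions of isomorphisms from the notation. For such a triple, we define an $A$-bilinear map
$$\sH_W\times\sH_V\to\sH_W,\qquad h\star h':=h\cdot\gamma_{WV*}(h')\cdot c_{WVU}.$$

\begin{defn}
A \emph{cocycle} over $A$ is a family of elements $a_{VU}\in1+\m_A\sH_V$, indexed by the pairs $V\subsetneq U$, such that
\begin{equation}\label{quad}
a_{VU}\otimes a_{VU}=\Delta a_{VU}\qquad\text{and}\qquad a_{WV}\star a_{VU}=a_{WU}
\end{equation}
for all $V \subsetneq U$ and all $W\subsetneq V\subsetneq U$, respectively. Two cocycles $a,a'$ are \emph{equivalent} if there are $\theta_U\in\m_A\g_U$ with
\begin{equation}\label{equiv}
a'_{VU}=e^{\theta_V}\cdot a_{VU}\cdot\gamma_{VU*}(e^{-\theta_U}).
\end{equation}
We denote the set of equivalence classes by $CD_{X_0/S_0}(A)$.
\end{defn}

By Lemma~\ref{natural}(c), this defines a functor on $\Art_Q$.

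\begin{prop}\label{LD-CD}
There is an isomorphism of functors $LD_{X_0/S_0}\cong CD_{X_0/S_0}$.
\end{prop}
\begin{proof}
By Proposition~\ref{grouplike}, the solutions of the first equation in \eqref{quad} correspond bijectively to the isomorphisms $g_{VU}:U_A|_V\to V_A$, via $g_{VU}=a_{VU}\circ\gamma_{VU}$. By Lemma~\ref{natural}(a), we have $g_{WV}\circ g_{VU}=(a_{WV}\star a_{VU})\circ\gamma_{WU}$. So the second equation in \eqref{quad} and the relation \eqref{equiv} become
$$g_{WV}\circ g_{VU}=g_{WU}\qquad\text{and}\qquad g'_{VU}\circ b_U=b_V\circ g_{VU},$$
where $b_U=e^{\theta_U}$ runs through all automorphisms of $U_A$. The rest is Zariski gluing.

Given a deformation $X$, choose isomorphisms $\chi_U:X|_U\to U_A$ by (K2), and put $g_{VU}=\chi_V\circ\chi_U^{-1}$. The class of this cocycle depends only on the isomorphism class of $X$. It is compatible with base change by Lemma~\ref{natural}(c), so we obtain a natural transformation.

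If $X$ and $X'$ give equivalent cocycles, then the isomorphisms $\chi_U'^{-1}\circ b_U\circ\chi_U$ are compatible with restriction to smaller members of $\V$. They therefore agree on overlaps and glue to an isomorphism $X\cong X'$.

Finally, let $g$ be any cocycle, and set $g_{UU}=\mathrm{id}$. For $U,U'\in\V$, the isomorphisms $g_{VU'}^{-1}\circ g_{VU}$ with $V\subseteq U\cap U'$ are compatible with shrinking $V$. They glue to an isomorphism $\tau_{U'U}:U_A|_{U\cap U'}\to U'_A|_{U\cap U'}$. We have $\tau_{U''U'}\circ\tau_{U'U}=\tau_{U''U}$ on every member of $\V$ inside $U\cap U'\cap U''$, and hence on the whole intersection. Thus the $U_A$ glue to a deformation of $X_0$. Its cocycle is $g$, because $\tau_{VU}=g_{VU}$ for $V\subsetneq U$.
\end{proof}

\section{Maurer--Cartan Elements}\label{mc}

Fix $A\in\Art_Q$, and consider the Lie algebra $L^0_A:=\prod_U\g_U$. For $V\subsetneq U$, let $\sH_{VU}$ be $\sH_V$ with the $L^0_A$-module structure
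\begin{equation}\label{action}
\theta.h:=\theta_V\,h-h\,\gamma_{VU*}(\theta_U).
\end{equation}

\begin{lemma}\label{equivariant}
The maps $\Delta:\sH_{VU}\to\sH_{VU}\otimes_A\sH_{VU}$ and $\star:\sH_{WV}\otimes_A\sH_{VU}\to\sH_{WU}$ are homomorphisms of $L^0_A$-modules.
\end{lemma}
\begin{proof}
The first claim holds because $\Delta$ is multiplicative and sends each $\xi\in\g_V$ to $\xi\otimes1+1\otimes\xi$. For the second, write $c=c_{WVU}$. In $(\theta.h)\star h'+h\star(\theta.h')$, the two terms containing $\theta_V$ cancel, leaving
$$\theta_W\,(h\star h')-h\cdot\gamma_{WV*}(h')\cdot\gamma_{WV*}\gamma_{VU*}(\theta_U)\cdot c.$$
Lemma~\ref{natural}(b) gives $\gamma_{WV*}\gamma_{VU*}(\theta_U)\cdot c=c\cdot\gamma_{WU*}(\theta_U)$, so this expression is $\theta.(h\star h')$.
\end{proof}

We define $L^0_A$-modules
$$L^1_A:=\prod_{V\subsetneq U}\sH_{VU},\qquad L^2_A:=\prod_{V\subsetneq U}(\sH_{VU}\otimes_A\sH_{VU})\ \times\prod_{W\subsetneq V\subsetneq U}\sH_{WU},$$
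and we put $L^i_A=0$ for $i\ne0,1,2$. For $a,b\in L^1_A$, we define elements of $L^2_A$ by
\begin{align*}
[a,b]&:=\big(a_{VU}\otimes b_{VU}+b_{VU}\otimes a_{VU},\ \ a_{WV}\star b_{VU}+b_{WV}\star a_{VU}\big),\\
\lambda(a)&:=\big(-\Delta a_{VU},\ -a_{WU}\big).
\end{align*}
For $\theta\in L^0_A$ and $y$ of positive degree, we set $[\theta,y]=-[y,\theta]=\theta.y$. We let $\lambda$ vanish on $L^0_A$ and $L^2_A$.

Then $(L^\bullet_A,[-,-],\lambda)$ is a dgla. Indeed, $\lambda^2=0$, and for degree reasons the Jacobi identity and the Leibniz rule are empty unless one argument lies in $L^0_A$. In that case they say that each $L^i_A$ is an $L^0_A$-module and that the two maps just displayed are equivariant, which is Lemma~\ref{equivariant}. By construction, the equations \eqref{quad} read
$$F(a):=\lambda(a)+\tfrac12[a,a]=0.$$

Now we move the origin to the element $\one\in L^1_A$ all of whose components are $1$. We set
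$$d:=\lambda+[\one,-],\qquad \ell:=F(\one)=\big(0,\ c_{WVU}-1\big).$$
In any dgla, $\lambda+[a,-]$ is a derivation with square $[F(a),-]$. Hence $d$ is a derivation with $d^2=[\ell,-]$.

\begin{proof}[Proof of Theorem~\ref{main}]
We first pass to the limit. For $A\to A'$ in $\Art_Q$, the $A$-module $A'$ is finitely presented, so $-\otimes_AA'$ commutes with arbitrary products. Lemma~\ref{natural}(c) thus gives $L^\bullet_A\otimes_AA'=L^\bullet_{A'}$, compatibly with the bracket, $\lambda$ and $\one$. Put
$$L^\bullet:=\varprojlim_n L^\bullet_{\Lambda_n}.$$
If $(N_n)$ is an inverse system of $\Lambda$-modules with $N_{n+1}\otimes_\Lambda\Lambda_n=N_n$, then its limit $N$ is $\m$-adically complete and $N\otimes_\Lambda\Lambda_n=N_n$, see \cite[Tag 09B8]{Stacks}. So each $L^i$ is complete, and $L^\bullet\otimes_\Lambda A=L^\bullet_A$ naturally in $A$. Over $\Lambda_0=k$ we have $c_{WVU}=1$, whence $\ell\in\m L^2$. Therefore $L^\bullet$ is a $\Lambda$-linear pdgla.

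Since $\m_A$ is finitely generated, $\m_AL^0_A=\prod\m_A\g_U$ and $\m_AL^1_A=\prod\m_A\sH_{VU}$. For $\eta\in\m_AL^1_A$ and $a=\one+\eta$, we have
$$F(a)=\ell+d\eta+\tfrac12[\eta,\eta],\qquad d_\eta=\lambda+[a,-].$$
Thus $\eta\mapsto\one+\eta$ is a natural bijection from Maurer--Cartan elements to cocycles.

It remains to compare the equivalence relations. For $\theta\in\m_AL^0_A$, the Lie algebra automorphism $\exp_\theta$ commutes with $\lambda$, because $\lambda(\theta)=0$. Hence
$$\exp_\theta\circ\, d_\eta\circ\exp_\theta^{-1}=\lambda+[\exp_\theta(a),-].$$
An element $b\in L^1_A$ is determined by $[b,-]$, since applying $\mu$ to the first component of $[b,\one]$ gives $2b$. So, with $a'=\one+\eta'$, the relation $d_{\eta'}\circ\exp_\theta=\exp_\theta\circ\, d_\eta$ holds if and only if $a'=\exp_\theta(a)$. The left and right multiplications in \eqref{action} commute, and therefore
$$\exp_\theta(a)_{VU}=e^{\theta_V}\cdot a_{VU}\cdot\gamma_{VU*}(e^{-\theta_U}).$$
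This is \eqref{equiv}. We conclude that $\Def_{L^\bullet}\cong CD_{X_0/S_0}$, and Proposition~\ref{LD-CD} finishes the proof.
\end{proof}

\begin{rem}
Since $d\theta=-[\theta,\one]$, the relation $a'=\exp_\theta(a)$ can be written as
$$\eta'=\exp_\theta(\eta)-\sum_{n\ge0}\frac{[\theta,-]^n}{(n+1)!}(d\theta).$$
So the theorem also holds if gauge equivalence is defined by the customary gauge action.
\end{rem}

\section{Example: A Cycle of Three Lines}\label{example}

Let $Q=\NN$, so that $\Lambda=k\llbracket t\rrbracket$, and let $X_0$ be the cycle of three projective lines with the log structure of \cite[\S9]{Felten}. For $\V$ we take the three opens $U\cong\Spec k[x,y]/(xy)$ around the nodes and their three pairwise intersections $V\cong\Spec k[w^{\pm1}]$. We deform the former by $xy=t$ and the latter trivially. Then
$$\g_U=A[x,y]/(xy-t)\cdot(x\partial_x-y\partial_y),\qquad \g_V=A[w^{\pm1}]\cdot w\partial_w.$$
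For $\gamma_{VU}$ we take $(x,y)\mapsto(w,t/w)$ on the branch $x\neq0$ and $(x,y)\mapsto(tw,1/w)$ on the branch $y\ne0$. Both send $x\partial_x-y\partial_y$ to $w\partial_w$. There are six inclusions $V\subsetneq U$ and no longer chains, so
$$L^0_A=\g_U^{\oplus3}\oplus\g_V^{\oplus3},\qquad L^1_A=\sH_V^{\oplus6},\qquad L^2_A=(\sH_V\otimes_A\sH_V)^{\oplus6},\qquad\ell=0.$$
In each of the six components, the Maurer--Cartan equation is $\Delta\eta=\eta\otimes1+1\otimes\eta+\eta\otimes\eta$.

\section{Appendix: The Central Fiber}

The following complements are not used in the proof of Theorem~\ref{main}. Write $\Theta=\Theta^1_{X_0/S_0}$ and $L^\bullet_k=L^\bullet\otimes_\Lambda k$.

\begin{prop}
We have $H^i(X_0,\Theta)\cong H^i(L^\bullet_k)$ for $i=0,1$, and $H^2(X_0,\Theta)$ embeds into $H^2(L^\bullet_k)$.
\end{prop}
\begin{proof}
Let $C^n=\prod\Gamma(U_0,\Theta)$, where the product runs over the chains $U_0\subsetneq\dots\subsetneq U_n$ in $\V$, with the alternating differential $\check d$. Then $C^\bullet=\mathrm{Hom}(P_\bullet,\Theta)$, where $P_n$ is the direct sum over these chains of the extensions by zero $\ZZ_{U_0}$. The stalk of $P_\bullet$ at $p \in X_0$ is the chain complex of the poset $\{U\in\V\ |\ p\in U\}$. This poset is directed downwards, hence contractible, so $P_\bullet$ resolves $\ZZ$. Moreover, $\mathrm{Ext}^j(P_n,\Theta)=\prod H^j(U_0,\Theta)=0$ for $j>0$. Thus $C^\bullet$ computes $H^\bullet(X_0,\Theta)$.

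Over $k$, the maps $\gamma_{VU*}$ are induced by restriction and $c_{WVU}=1$. We get $L^0_k=C^0$, $d\theta=\check d\theta$, and
$$d\eta=\big(\eta_{VU}\otimes1+1\otimes\eta_{VU}-\Delta\eta_{VU},\ \ \eta_{VU}|_W-\eta_{WU}+\eta_{WV}\big).$$
By the proof of Proposition~\ref{grouplike}, the first component vanishes exactly when $\eta\in C^1$, and then $d\eta=(0,\check d\eta)$. This gives the two isomorphisms. It also shows that $z\mapsto(0,z)$ induces an injection $H^2(C^\bullet)\to H^2(L^\bullet_k)$.
\end{proof}

\begin{rem}
The Bianchi identity $d\ell=0$ holds for degree reasons. If $f_0$ is integral, in particular if it is saturated, then each $L^i_A$ is moreover flat over $A$. Indeed, $U_A\to S_A$ is then flat by \cite[Cor.~4.5]{KKato}, so $\g_U$ is flat and hence free over the Artin ring $A$. By the Poincar\'e--Birkhoff--Witt theorem $\sH_U$ is free as well, and products of flat modules over a Noetherian ring are flat.
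\end{rem}

\end{document}
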